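# The degrees-of-freedom region of every layered 2×2 X network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the four-dimensional degrees-of-freedom (DoF) region of every layered single-antenna Gaussian network with two sources, two sinks, and a message from each source to each sink. The depth, width and connectivity are arbitrary, and the gains are constant and generic, real or complex. The region is given by cut-set bounds and three families of inequalities, each attached to an explicit graph condition. Up to symmetry, exactly eight nondegenerate regions occur. As a consequence, we prove the claim of Wang, Gou and Jafar that the sum DoF is 1, 4/3, 3/2, 5/3 or 2, and give a linear-time rule for the value.

## 1. Introduction

### Model

The network is a directed graph with layers $0,\dots,L$, in which every edge goes from one layer to the next. Layer $0$ consists of the sources $s_1,s_2$, and layer $L$ of the sinks $t_1,t_2$. A *route* is a path from a source to a sink. Every relay lies on a route. Node $v$ receives
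$$Y_v=\sum_{u\to v}h_{uv}X_u+Z_v$$
over $\mathbb F=\mathbb R$ or $\mathbb C$. The noises are independent unit Gaussians, each transmitter has average power at most $P$, and relays are causal. The gains are constant and known to all nodes.

Source $s_i$ has an independent message $W_{ij}$ for sink $t_j$. Put $\varrho=\dim_{\mathbb R}\mathbb F$ and $\mathsf C(P)=\frac{\varrho}{2}\log P$. The *DoF region* $\mathcal D$ consists of the $2\times2$ matrices $d=\lim_{P\to\infty}R(P)/\mathsf C(P)$ with $R(P)$ achievable. It is closed and convex. Write $\Sigma=\sum_{i,j}d_{ij}$. The *sum DoF* is the maximum of $\Sigma$ over $\mathcal D$.

### Previous results

The one-hop X channel has sum DoF $4/3$ [3, 4, 5], and the fully connected $2\times2\times2$ network has sum DoF $2$ [6]. For general connectivity, the best results I know are the following.

- Wang, Gou and Jafar [1] found the sum DoF when each layer has at most two nodes, and gave one wider network with sum DoF $5/3$. They announced that $1,4/3,3/2,5/3,2$ are the only possible values. The proof was deferred to a paper in preparation, and I know of no published proof.
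- Shomorony and Avestimehr [2] treated arbitrary layered networks with real gains, but with only two messages. They determined the slice $d_{12}=d_{21}=0$ of $\mathcal D$.

We determine all of $\mathcal D$, for every layered network.

### New results

Write $i'=3-i$. Write $u\leadsto v$ if there is a path from $u$ to $v$, possibly of length zero. A set of nodes *cuts* $A$ from $B$ if it meets every path from $A$ to $B$, endpoints included.

If there are no two node-disjoint routes, Menger's theorem gives a node lying on all routes. The region is then given by $d\ge0$, $\Sigma\le1$, and $d_{ij}=0$ whenever $s_i\not\leadsto t_j$. **From now on, assume that two disjoint routes exist.**

An *$s_i$-gate* is a node that cuts $s_i$ from the sinks. Equivalently, it is the only node of its layer reachable from $s_i$. A *$t_j$-gate* is a node that cuts the sources from $t_j$. Each terminal is its own gate. Let $\sigma_i$ be the last layer containing an $s_i$-gate, and $\tau_j$ the first layer containing a $t_j$-gate.

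We use three graph conditions.

**(A$_{ij}$)** $s_i\leadsto t_j$ and $\tau_j\le\sigma_i+1$. We then call the pair $(i,j)$ *locked*.

**(B$_{ij}$)** There are edges $p\to v$ and $u\to q$, with $p$ an $s_i$-gate and $q$ a $t_j$-gate, such that:

- $u$ is the only in-neighbour of $q$ reachable from $s_{i'}$, and $s_i\not\leadsto u$;
- $\{u,v\}$ cuts the sources from $t_{j'}$.

**(C$_{ij}$)** There are edges $p\to w$, $w'\to q$ and $u\to v$, with $p$ an $s_i$-gate, $q$ a $t_j$-gate and $w\leadsto w'$, such that:

- a route contains $w$ if and only if it contains $w'$, and every route from $s_i$ to $t_j$ contains them;
- among the routes avoiding $w$, all those starting at $s_{i'}$ contain $u$, all those ending at $t_{j'}$ contain $v$, and at least one goes from $s_{i'}$ to $t_{j'}$.

Let $\mathcal Q$ be the set of nonnegative $2\times2$ matrices whose row and column sums are at most $1$.

**Theorem 1.** *For Lebesgue-almost all gains, $\mathcal D$ is the set of $d\in\mathcal Q$ such that, for all $i,j$,*
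$$
\begin{aligned}
d_{ij}&=0&&\text{if }s_i\not\leadsto t_j,\\
\Sigma-d_{i'j'}&\le1&&\text{if }(\mathrm A_{ij})\text{ holds},\\
\Sigma+d_{ij}&\le2&&\text{if }(\mathrm B_{ij})\text{ holds},\\
\Sigma+d_{ij'}+d_{i'j}&\le3&&\text{if }(\mathrm C_{ij})\text{ holds}.
\end{aligned}
$$
*The outer bound holds for all nonzero gains.*

**Theorem 2.** *Suppose each source reaches each sink. For almost all gains, $\mathcal D$ is one of the following eight regions, up to relabelling the terminals and transposing $d$. All eight occur.*

| | Locked pairs | Inequalities added to $\mathcal Q$ | Sum DoF |
|---|---|---|---|
| 1 | none | none | $2$ |
| 2 | none | $\Sigma+d_{22}\le2$ | $2$ |
| 3 | none | $\Sigma+d_{11}+d_{22}\le3$ | $2$ |
| 4 | only $(2,2)$, and (B$_{22}$) fails | $\Sigma-d_{11}\le1$ | $2$ |
| 5 | only $(2,2)$, and (B$_{22}$) holds | $\Sigma-d_{11}\le1$, $\Sigma+d_{22}\le2$ | $5/3$ |
| 6 | two, necessarily sharing a terminal | their two A-inequalities | $3/2$ |
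| 7 | three | their three A-inequalities | $3/2$ |
| 8 | four | all four A-inequalities | $4/3$ |

*If some source does not reach some sink, the sum DoF is $1$ or $2$. In every case the sum DoF can be computed in time linear in the size of the graph.*

Setting $d_{12}=d_{21}=0$ in Theorem 1 recovers the five two-unicast regions of [2].

### Method and credit

Section 2 proves the converse. Section 3 shows that any noiseless linear scheme whose gains are generic within each hop can be simulated on the actual constant channel. Sections 4–6 construct such schemes, and show that each failure of the construction forces one of the three graph conditions. Section 7 assembles the regions.

The graph conditions, and the idea of tuning one or two layers, are modelled on the two-unicast analysis in [2]. The A- and B-inequalities appear in [1] for particular networks. The rounding in Section 2 follows the deterministic-model approach of [9]. Section 3 combines monomial signalling [4], real alignment [5], the substitution of virtual gains in [7], and a tiling argument in the spirit of [10]. The idea of matching the gains of different hops comes from [7, 8].

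Apart from textbook facts, the only external result used is a Diophantine theorem [11, 12], stated in Section 3.

### An observation about gates

Suppose $(i,j)$ is locked, and let $p,q$ be the gates in layers $\sigma_i,\tau_j$. Then
$$\text{either }p\to q,\quad\text{or }q\leadsto p\text{ and a route contains }p\text{ iff it contains }q.\tag{1}$$
Indeed, a route from $s_i$ to $t_j$ contains both gates, so $p\to q$ or $q\leadsto p$. In the second case, any path from $q$ to a sink extends to a route from $s_i$, so it contains $p$. Likewise, any path from a source to $p$ contains $q$.

## 2. The converse

For a set function $H$, write $H(A\mid B)=H(A\cup B)-H(B)$. Say that $B$ *determines* $A$ if this is zero. For a sink $t$, put $X_t=Y_t$.

**Lemma 3.** *Suppose all gains are nonzero and $d\in\mathcal D$. There is a monotone submodular function $H$ on sets of the symbols $W_{ij},X_v,Y_v$, with $H(\emptyset)=0$, such that:*

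1. *the value of any set of messages is the sum of the corresponding $d_{ij}$;*
2. *$H(X_v)\le1$ and $H(Y_v)\le1$;*
3. *$(W_{i1},W_{i2})$ determines $X_{s_i}$, $Y_v$ determines $X_v$, and $X_{t_j}$ determines $(W_{1j},W_{2j})$;*
4. *for each non-source $v$, each member of $\{Y_v\}\cup\{X_u:u\to v\}$ is determined by the others.*

*Proof.* Take a code of length $n$ with small error probability. Let $[\cdot]$ denote coordinatewise rounding to integers, or to Gaussian integers. Put
$$\bar X_u=[X_u],\qquad \bar Y_v=\sum_{u\to v}[h_{uv}\bar X_u],\qquad \Omega_v=Y_v-\bar Y_v.$$
For a sink put $\bar X_t=\bar Y_t$. We have $\Omega_v=Z_v+B_v$, where $B_v$ is a function of the previous layer's transmissions. Its coordinates are bounded independently of $n$ and $P$.

Order the nodes layer by layer. The messages $W$ and the earlier $\Omega_u$ determine $B_v$, and they are jointly independent of $Z_v$. With $\mathsf h$ denoting differential entropy, the chain rule gives
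$$\mathsf I(W;\Omega)\le\sum_v\big(\mathsf h(\Omega_v)-\mathsf h(Z_v)\big)=O(n),$$
uniformly in $P$. Any private randomness of the nodes can be included at the start of $\Omega$.

Consider the Shannon entropies of sets of the variables $W_{ij},\bar X_v,\bar Y_v$, conditioned on $\Omega$ and divided by $n\mathsf C(P)$. They satisfy 1–4 up to errors that vanish as $P\to\infty$ and the error probability tends to zero:

- Property 1 follows from $\mathsf I(W;\Omega)=O(n)$.
- Property 2 is the maximum-entropy bound for lattice variables of average power $O(P)$.
- Property 3 follows from $Y_v=\bar Y_v+\Omega_v$ and Fano's inequality.
- Property 4 holds because $[h_{uv}\bar X_u]$ leaves boundedly many possibilities for each coordinate of $\bar X_u$.

Take a convergent subsequence. ∎

Abbreviate $(W_{11},W_{12},W_{21},W_{22})$ to $(a,b,c,e)$. Induction over the layers gives the *cut rule*: if $S$ cuts the sources from $z$, then $(X_u)_{u\in S}$ determines $X_z$. This yields $d\in\mathcal Q$, and $d_{ij}=0$ for disconnected pairs. We need two more consequences.

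**(G1)** *If $p$ is an $s_i$-gate and $p\to v$, then $Y_v$ and the messages of $s_{i'}$ determine all four messages.*

The other in-neighbours of $v$ are not reachable from $s_i$, so their signals are determined. Property 4 then gives $X_p$. Finally, $\{p,s_{i'}\}$ cuts the sources from the sinks.

**(G2)** *Suppose $q$ is a $t_1$-gate, $u\to q$, and no other in-neighbour of $q$ is reachable from $s_2$. Then*
$$H(X_u\mid a,b,c)\le1-d_{11}-d_{21}.$$

Here $Y_q$ determines $(a,c)$, so $H(Y_q\mid a,c)\le1-d_{11}-d_{21}$. Also $(Y_q,a,b)$ determines $X_u$.

By relabelling, it suffices to prove one inequality of each family.

**The A-inequality.** Assume (A$_{12}$), with $p,q$ as in (1). If $p\to q$, then $Y_q$ determines $(b,e)$, so $(Y_q,c)$ determines all messages by (G1). Otherwise $q$ is also an $s_1$-gate, and $(X_q,c)$ determines all messages by the cut rule. In both cases $\Sigma-d_{21}\le1$.

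**The B-inequality.** Assume (B$_{11}$). The pair $(X_u,Y_v)$ determines $(b,e)$. Together with $c$, it determines all messages by (G1). Since $(c,e)$ determines $X_u$, property 1 gives $H(X_u\mid c)=H(X_u\mid a,b,c)$. By (G2),
$$\Sigma-d_{21}\le1+H(X_u\mid c)\le2-d_{11}-d_{21}.$$
Thus $\Sigma+d_{11}\le2$.

**The C-inequality.** Assume (C$_{21}$). No in-neighbour of $q$ other than $w'$ is reachable from $s_2$, so (G2) gives
$$H(X_{w'}\mid a,b,c)\le1-d_{11}-d_{21}.$$
By (G1), $H(Y_w\mid a,b,c)\ge d_{22}$. Also $Y_w$ determines $X_{w'}$. Data processing therefore gives
$$H(X_{w'}\mid c)-H(X_{w'}\mid a,b,c)\le H(Y_w\mid c)-H(Y_w\mid a,b,c)\le1-d_{22}.$$
Adding the two bounds,
$$H(X_{w'}\mid c)\le2-d_{11}-d_{21}-d_{22}.\tag{2}$$

We claim that $(X_{w'},Y_v,c)$ determines all messages. The set $\{w',v\}$ cuts the sources from $t_2$, so we obtain $(b,e)$ and then $X_{s_2}$.

Let $z\ne u$ be an in-neighbour of $v$. Some route avoids $w'$ and contains $v$. A path from $s_1$ to $z$ avoiding $w'$ could therefore be extended through $v$ to a route avoiding both $w'$ and $u$, contrary to (C$_{21}$). So $\{s_2,w'\}$ cuts the sources from $z$, and we obtain $X_z$.

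Property 4 now gives $X_u$. Since $\{s_2,w',u\}$ cuts the sources from $t_1$, we obtain $a$. This proves the claim.

Hence $\Sigma-d_{21}\le1+H(X_{w'}\mid c)$. By (2), $\Sigma+d_{11}+d_{22}\le3$. This completes the converse.

## 3. From algebraic schemes to constant channels

An *$n$-slot algebraic scheme* is a noiseless linear code over $\mathbb C$ on the given graph, of the following kind.

- In each slot we choose a *virtual gain* in $\mathbb C$ for each edge. Within each hop and slot, these gains must be algebraically independent over $\mathbb Q$. Relations between different hops or slots are allowed.
- Source $s_i$ maps $k_{i1}+k_{i2}$ message symbols linearly to $\mathbb C^n$.
- Each relay applies an $n\times n$ matrix to its received vector.
- Sink $t_j$ recovers its $k_{1j}+k_{2j}$ symbols linearly.

A point is *realizable* if it is a convex combination of the matrices $(k_{ij}/n)$ of such schemes.

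**Lemma 4.** *For almost all actual gains, real or complex, every realizable point belongs to $\mathcal D$.*

Let $n_E$ be the number of edges, fix $N$, and put $D=(N+1)^{n_E}$. We use the following theorem. For almost every $h\in\mathbb F^{n_E}$ and every $\epsilon>0$, there is $c_0>0$ such that
$$|G(h)|\ge c_0\,\|G\|^{-(D/\varrho-1)-\epsilon}\tag{3}$$
for every nonzero integer polynomial $G$ of degree at most $N$ in each variable. Here $\|G\|$ is the largest absolute value of a coefficient. This is the extremality theorem of Kleinbock and Margulis [11] for $\mathbb R$, and of Kleinbock [12, Theorem 1.1] for $\mathbb C$, applied to the $D-1$ nonconstant monomials.

*Proof of Lemma 4.* Fix $h$ satisfying (3) for every $N$, and fix an algebraic scheme.

Introduce a variable $z_{uv}$ for each edge. In one use of the *polynomial channel*, node $u$ sends a rational polynomial $F_u$ of degree less than $N$ in each of the $n_E$ variables. Node $v$ receives $\sum_{u\to v}z_{uv}F_u$.

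*Step 1: the polynomial channel simulates the scheme.* Consider the finite set of virtual gains and matrix entries of the scheme. Let $S_r\subset\mathbb C$ be the $\mathbb Q$-span of all products of at most $r$ of these numbers. By Hilbert's theorem, $\delta_r=\dim_{\mathbb Q}S_r$ is eventually a polynomial in $r$. Thus $\delta_{r+k}/\delta_r\to1$ for each fixed integer $k$.

Take the message symbols from $S_r$. All signals then lie in $S=S_{r+r_0}$, for a constant $r_0$.

Fix a hop and a slot, with virtual gains $\eta=(\eta_1,\dots,\eta_m)$. Put $S^-=S_{r+r_0-mN}$. By algebraic independence, $\mathbb Q[\eta]$ is a polynomial ring. The $\mathbb Q[\eta]$-module generated by $S^-$ embeds in a free module of finite rank: choose a basis of its $\mathbb Q(\eta)$-span and clear denominators.

Fix a monomial order on this free module, and choose a $\mathbb Q$-basis of $S^-$ with distinct leading monomials. By the pigeonhole principle, some $M\ge N^{-m}\dim S^-$ basis elements $w_1,\dots,w_M$ have leading exponent vectors that are all congruent modulo $N$. The elements
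$$\eta^\beta w_k,\qquad \beta\in\{0,\dots,N-1\}^m,\quad 1\le k\le M,$$
then have distinct leading monomials. They lie in $S$, so they form a basis of a subspace $S'\subset S$ with
$$\dim S^-\le MN^m=\dim S'\le\dim S.$$
Choose a complement $S''$ of $S'$ in $S$. Its dimension is $o(\delta_r)$.

Each transmitter $u$ writes its signal as $\sum_kF_{u,k}(\eta)w_k$ plus a remainder in $S''$. The transmitters send the polynomials $F_{u,k}$, written in the $m$ variables of this hop. One channel use carries $N^{n_E-m}$ values of $k$, separated by the monomials in the other variables. A receiver evaluates its $k$-th received polynomial at $\eta$, multiplies by $w_k$, and sums over $k$.

The remainders are sent one transmitter and one coordinate at a time, in $o(\delta_r)$ further uses. Each receiver then knows exactly the signal it would have received in the algebraic scheme.

Doing this for every slot and hop gives a $\mathbb Q$-linear code for the polynomial channel. It delivers $k_{ij}\delta_r$ rational symbols of $W_{ij}$, and uses each hop
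$$n'=(1+o(1))\,n\delta_r/N^{n_E}$$
times.

*Step 2: the Gaussian channel simulates the polynomial channel.* Fix $r$ and $N$. Put $K=\lfloor P^{\varrho/(2(D+1))}\rfloor$. Take the rational message symbols from $\Delta\cdot\{1,\dots,K\}$, where the fixed integer $\Delta$ clears all denominators. All transmitted polynomials then have integer coefficients of size $O(K)$.

Node $u$ transmits $c_1\sqrt P\,F_u(h)/K$. A small constant $c_1>0$ ensures the power constraint. By (3) with $\epsilon=1/4$, distinct received polynomials give points whose distance is at least a constant times
$$\sqrt P\,K^{-D/\varrho-1/4}\ge K^{1/4}.$$
Nearest-point decoding therefore succeeds at all nodes in all $n'$ uses with probability tending to $1$. If an earlier error leads a relay outside its input alphabet, it sends zero.

Blocks are pipelined through the layers, which respects causality. With independent uniform inputs, each message sees a memoryless channel from block to block. By Fano's inequality, its mutual information is $(1-o(1))k_{ij}\delta_r\log K$ per block. Independent random outer codes achieve these rates simultaneously.

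Since $\log K\sim\mathsf C(P)/(D+1)$, we obtain the DoF values $k_{ij}\delta_r/(n'(D+1))$. They tend to $k_{ij}/n$ as $r\to\infty$ and then $N\to\infty$. Closedness and convexity of $\mathcal D$ finish the proof. ∎

*Reversing* a network means reversing its edges and exchanging $s_i$ with $t_i$. Transposing all the matrices of a scheme shows that $d$ is realizable if and only if $d^{\mathsf T}$ is realizable in the reversed network. Reversal exchanges conditions (C$_{ij}$) and (C$_{ji}$).

## 4. Tuning a layer

From now on, $h_{uv}$ denotes a virtual gain. Unless stated otherwise, all these gains are jointly algebraically independent.

Let $\pi(u,v)$ be the sum, over paths from $u$ to $v$, of the product of their gains. It is nonzero exactly when $u\leadsto v$. Define vectors $f(z),g(z)\in\mathbb C^2$ by
$$f_i(z)=\pi(s_i,z),\qquad g_j(z)=\pi(z,t_j).$$

To *tune* a relay layer $\ell$, let each node $z$ of that layer multiply its input by $x_z$, and let all other relays forward their inputs. The gains $m_{ij}$ from $s_i$ to $t_j$ are then linear forms in $x$:
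$$m(x)=\sum_z x_z\,f(z)g(z)^{\mathsf T}.$$

We repeatedly use the following fact. If none of finitely many linear forms belongs to the span of a set of forms, then that set has a common zero at which all of the former are nonzero.

**Lemma 5.** *In any layered network with two sources and two sinks in which every node lies on a route, the following statements and their reversals hold.*

*(a) For a nonempty subset $A$ of a layer, the vectors $f(z)$, $z\in A$, are all parallel if and only if one node cuts the sources from $A$.*

*(b) When layer $\ell$ is tuned, $m_{1j},m_{2j}$ are linearly independent if $\ell<\tau_j$, and $m_{i1},m_{i2}$ are linearly independent if $\ell>\sigma_i$.*

*(c) Suppose $z,z'$ lie in one layer, and $f(z),f(z')$ are not parallel and have no zero entries. Then $f_2(z)f_1(z')/(f_1(z)f_2(z'))$ is a nonconstant rational function of the gains before that layer.*

*(d) If $s_i\leadsto t_j$ and $(i,j)$ is not locked, some tuning gives $m_{ij}=0$ and $m_{ij'}m_{i'j}\ne0$.*

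*Proof.* (a) If $w$ is such a node, each $f(z)$ is a multiple of $f(w)$. Otherwise Menger's theorem gives two disjoint paths from the sources to $A$. Set their gains to $1$ and all other gains to $0$. The corresponding $2\times2$ minor becomes $\pm1$, so it is a nonzero polynomial.

(b) A linear relation between $m_{1j}$ and $m_{2j}$ makes the vectors $f(z)$ parallel for all nodes $z$ of layer $\ell$ that reach $t_j$. By (a), $\tau_j\le\ell$. The second statement is the reversal of the first.

(c) Under the specialization in (a), one of the numerator and denominator becomes $1$ and the other becomes $0$. So their ratio is not a nonzero constant.

(d) Tune a layer with $\sigma_i<\ell<\tau_j$, and apply (b). ∎

Let $E_{ij}$ be the matrix units, and put
$$I=E_{11}+E_{22},\qquad J=E_{12}+E_{21},\qquad T_{ij}=\tfrac12(I+J-E_{i'j'}).$$
In a scheme with several slots, $s_1$ sends a vector $\xi$, $s_2$ sends $\zeta$, and $t_j$ receives $M_{1j}\xi+M_{2j}\zeta$. The letters $a,b,c,e$ now denote symbols of the four messages, and $\mathbf 1$ is the all-ones vector.

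**Lemma 6.** *Suppose each source reaches each sink.*

*(a) If $(i,j)$ is not locked, then $T_{ij}$ is realizable.*

*(b) The point $(I+J)/3$ is realizable.*

*(c) Suppose the relays can produce, in two slots,*
$$M_{11}=\alpha E_{11}+\beta E_{22}+\delta E_{21},\quad M_{12}=E_{11},\quad M_{21}=E_{22},\quad M_{22}=J,\tag{4}$$
*with $\alpha\beta\ne0$. Then $(I+E_{11})/2$ is realizable. If $(1,1)$ is not locked, so is $(I+J+E_{11})/3$.*

*(d) Suppose a two-slot scheme delivers one symbol of each message. If $i\ne j$ and $(i,j)$ is not locked, then $(2I+E_{ij})/3$ is realizable.*

*Proof.* We rescale inputs and outputs freely in each slot.

(a) Take $(i,j)=(1,2)$. By Lemma 5(d), the sinks can receive $\xi_1+\kappa\zeta_1$ and $\zeta_1$ in the first slot, for some $\kappa$. With plain forwarding they receive $\xi_2+\zeta_2$ and $\xi_2+\theta\zeta_2$ in the second. Send $\xi=(a+\kappa b,b)$ and $\zeta=(e,e)$. Sink $t_1$ receives $a+\kappa(b+e)$ and $b+e$. Sink $t_2$ receives $e$ and $b+\theta e$.

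(b) This is the alignment scheme of [3]. Use plain forwarding in three slots with jointly independent gains. The sinks receive $\xi+\zeta$ and $\xi+\Theta\zeta$, where $\Theta$ is diagonal. Two disjoint routes exist, so Lemma 5(a),(c) shows that its diagonal entries are distinct and nonzero. Send $\xi=(a\Theta+b\Theta^2)\mathbf1$ and $\zeta=(c+e\Theta^2)\mathbf1$. The received vectors are
$$(c+a\Theta+(b+e)\Theta^2)\mathbf1,\qquad ((a+c)\Theta+b\Theta^2+e\Theta^3)\mathbf1.$$
Each sink solves a Vandermonde system.

(c) Sink $t_1$ learns $\xi_1$ and $\beta\xi_2+\zeta_2$. Sink $t_2$ learns $\xi_1+\zeta_2$ and $\zeta_1$. Sending $\xi=(a_1,a_2)$ and $\zeta=(e,0)$ gives the first point.

For the second point, use Lemma 5(d) to add a slot in which the sinks receive $\zeta_3$ and $\xi_3+\kappa\zeta_3$. Send $\xi=(a_1,a_2,b+\kappa a_1)$ and $\zeta=(e,c,c)$. Then $t_1$ learns $a_1$, $\beta a_2+c$ and $c$. Sink $t_2$ learns $a_1+c$, $e$ and $b+\kappa(a_1+c)$.

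(d) Take $(i,j)=(1,2)$. Add a slot in which the sinks receive $a'+\kappa e'$ and $e'$. Use the symbol $c$ of the two-slot scheme to send $e'$ to $t_1$. ∎

## 5. Networks with no locked pair

**Proposition 7.** *Suppose each source reaches each sink, no pair is locked, and $I$ is not realizable. Then $J$ is realizable. Moreover, after possibly exchanging the labels $1,2$ at both the sources and the sinks, one of the following holds.*

1. *Condition* (B$_{22}$) *holds, and $(I+E_{11})/2$ is realizable.*
2. *Condition* (C$_{12}$) *or* (C$_{21}$) *holds, and the following points are realizable:*
$$\frac{I+E_{11}}2,\quad\frac{I+E_{22}}2,\quad\frac{I+J}2,\quad\frac{2I+E_{12}}3,\quad\frac{2I+E_{21}}3.$$

*Proof.* **Step 1: the structure of one layer.** Tune a layer $\ell$ with $\max_i\sigma_i<\ell<\min_j\tau_j$. If neither $m_{11}$ nor $m_{22}$ were in the span of $m_{12},m_{21}$, some tuning would make $m$ diagonal and invertible, realizing $I$. So, after exchanging labels if necessary,
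$$m_{11}=\alpha m_{12}+\beta m_{21}.\tag{5}$$
Lemma 5(b) gives $\alpha\beta\ne0$.

Each node of layer $\ell$ satisfies $f_1g_1=\alpha f_1g_2+\beta f_2g_1$. Since $f$ and $g$ are nonzero, $f_1=0$ if and only if $g_1=0$. For the remaining nodes put $\varphi=f_2/f_1$ and $\gamma=g_2/g_1$. Then
$$\alpha\gamma+\beta\varphi=1.\tag{6}$$
The layer therefore splits into four classes.

| Class | Definition | Reached from | Reaches |
|---|---|---|---|
| $V_0$ | $f_1=g_1=0$ | $s_2$ only | $t_2$ only |
| $V_s$ | $\varphi=0$ | $s_1$ only | both sinks |
| $V_t$ | $\gamma=0$ | both sources | $t_1$ only |
| $V_*$ | $\varphi\gamma\ne0$ | both sources | both sinks |

Reversal exchanges $V_s$ and $V_t$. On $V_s$, $\gamma$ has the constant value $\gamma_s=1/\alpha$. On $V_t$, $\varphi$ has the constant value $\varphi_t=1/\beta$.

*The pair $(\varphi,\gamma)$ has a constant value $(\varphi_*,\gamma_*)$ on $V_*$.* Suppose two nodes of $V_*$ have different values $(\varphi,\gamma)$ and $(\varphi',\gamma')$. By (6), both coordinates differ. By Lemma 5(c), $\varphi/\varphi'$ and $\gamma/\gamma'$ are transcendental. Choose a field automorphism of $\mathbb C$ taking the second number to the first, and apply it to all gains after layer $\ell$. The gains of each hop remain algebraically independent, and now $\gamma/\gamma'=\varphi/\varphi'$. Using only these two nodes of the layer, we can produce
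$$\varphi'\begin{pmatrix}1&\gamma\\ \varphi&\varphi\gamma\end{pmatrix}-\varphi\begin{pmatrix}1&\gamma'\\ \varphi'&\varphi'\gamma'\end{pmatrix}=\begin{pmatrix}\varphi'-\varphi&0\\0&\varphi\varphi'(\gamma-\gamma')\end{pmatrix}.$$
This realizes $I$, a contradiction.

*Exactly two of $V_s,V_t,V_*$ are nonempty.* At least two are nonempty, since $m_{11}$ and $m_{12}$ are independent. If all three were, (6) would give $\gamma_*/\gamma_s+\varphi_*/\varphi_t=1$. Neither term is $0$, so neither is $1$. By Lemma 5(c), the terms are nonconstant functions of disjoint sets of variables, which is impossible.

*The class $V_0$ is nonempty.* Suppose it is empty. If $V_*$ is empty, then $m_{22}=0$. If $V_t$ is empty, then $m_{22}=\gamma_*m_{21}$. If $V_s$ is empty, then $m_{22}=\varphi_*m_{12}$. Each case contradicts Lemma 5(b).

**Step 2: two realizable points.** Choose one node from each of the three nonempty classes. Their matrices $fg^{\mathsf T}$ are linearly independent, so they span all matrices satisfying (5). This space contains an invertible antidiagonal matrix, so $J$ is realizable.

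In two slots with the same gains, we can choose $M_{12},M_{21},M_{22}$ arbitrarily, with $M_{11}=\alpha M_{12}+\beta M_{21}$. We can thus produce (4) with $\delta=0$. Hence $(I+E_{11})/2$ is realizable.

**Step 3: a forced edge.** Suppose $V_s\ne\emptyset$. We show that there is an edge $u\to v$, with $u$ in layer $\ell$ or later, such that:

- every route through $V_s$ contains $u$;
- every route through $V_s\cup V_0$ that ends at $t_2$ contains $v$;
- $v\not\leadsto t_1$.

Keep only the nodes on routes through $V_s\cup V_0$. In this subnetwork $s_2\not\leadsto t_1$, and the other three pairs are connected. If $(1,2)$ were not locked there, Lemma 5(d) would realize $I$. So it is locked. Let $u$ be the last $s_1$-gate and $v$ the first $t_2$-gate of the subnetwork. They have the first two properties.

The node $v$ lies on a route through $V_s$ and on a route through $V_0$. Since $s_2$ does not reach $V_s$, the node $v$ lies after layer $\ell$. It is therefore reachable from $V_0$, so $v\not\leadsto t_1$. But $u\leadsto t_1$, so (1) forces $u\to v$.

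**Step 4: the case $V_*=\emptyset$.** Write the edge from Step 3 as $u\to q$. All routes to $t_2$ pass through $V_s\cup V_0$, so $q$ is a $t_2$-gate. All routes from $s_1$ to $t_2$ pass through $V_s$, so $u$ is the only in-neighbour of $q$ reachable from $s_1$. Also $s_2\not\leadsto u$, because $u$ reaches both sinks and no node of $V_t\cup V_0$ does.

The reversal of Step 3 gives an edge $p\to v$ such that $p$ is an $s_2$-gate and every route through $V_t$ contains $v$. Every route to $t_1$ passes through $V_s$ or $V_t$, so it meets $\{u,v\}$. This proves (B$_{22}$), and conclusion 1 holds.

**Step 5: the graph condition when $V_*\ne\emptyset$.** Conclusion 2 is invariant under reversal, so we may assume that the nonempty classes are $V_*,V_s,V_0$. Take $u\to v$ from Step 3.

By Lemma 5(a), some node cuts the sources from $V_*$. Let $w$ be the earliest such node. Similarly, let $w'$ be the latest node that cuts $V_*$ from the sinks. Then $w\leadsto w'$.

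Both sources reach $w$, so $w$ reaches neither $V_s$ nor $V_0$. The node $w'$ reaches both sinks, so it is not reachable from $V_0$. Suppose it were reachable from $V_s$. There are two cases.

- If $u$ is in the layer of $w'$ or later, every path from $w'$ to a sink contains $u$. Then $u$ is an $s_1$-gate, contradicting $\sigma_1<\ell$.
- If $u$ is in an earlier layer, a route through $V_s$ and $w'$ to $t_2$ shows that $v\leadsto w'$. Then $v\leadsto t_1$, contradicting Step 3.

So a route contains $w$ if and only if it meets $V_*$, and the same holds for $w'$. Every route from $s_2$ to $t_1$ meets $V_*$. Together with Step 3, this gives all of (C$_{21}$) except the two gates $p$ and $q$.

*The gate $p$.* Suppose that at least two nodes of the layer just before $w$ are reachable from $s_2$. This is then a relay layer. Tune it, and let
$$A(x)=\sum_{z\to w}f_2(z)h_{zw}x_z$$
be the gain from $s_2$ to $w$. None of the following three forms is a multiple of $A$.

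- *The gain from $s_1$ to $w$.* Otherwise Lemma 5(a), applied to the in-neighbours of $w$, would contradict the choice of $w$.
- *The gain from $s_1$ to a node of $V_s$.* It is nonzero and involves only nodes unreachable from $s_2$.
- *The gain from $s_2$ to a suitable node of $V_0$.* If $A$ has at least two terms, any node of $V_0$ will do. Indeed, the ratio of two coefficients of $A$ depends on the gains into $w$, and these gains occur on no path to $V_0$. If $A$ has one term, another node of the tuned layer is reachable from $s_2$. That node does not reach $w$, so it reaches a node of $V_0$, which we choose.

Make $A$ zero and these three forms nonzero. Then tune layer $\ell$ as well. Up to nonzero factors, the three classes now supply the matrices
$$E_{11}+\gamma_*E_{12},\qquad E_{11}+\gamma_sE_{12},\qquad E_{22}.$$
Since $\gamma_*\ne\gamma_s$, their span contains $I$, a contradiction. Hence the layer before $w$ contains an $s_2$-gate $p$, and $p\to w$.

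*The gate $q$.* Suppose that at least two nodes of the layer just after $w'$ reach $t_1$. Tune that layer, and let $A$ be the gain from $w'$ to $t_1$. Again, three forms are not multiples of $A$.

- *The gain from $w'$ to $t_2$*, by the choice of $w'$.
- *The gain from a node of $V_0$ to $t_2$.* It is nonzero and involves only nodes that do not reach $t_1$.
- *The gain from a suitable node of $V_s$ to $t_1$.* If $A$ has at least two terms, use the fact that the gains out of $w'$ occur on no path from $V_s$. If $A$ has one term, another node of the tuned layer reaches $t_1$. It is not reachable from $w'$, so it is reachable from a node of $V_s$, which we choose.

Make $A$ zero and these three forms nonzero. Layer $\ell$ then supplies $E_{12}+\varphi_*E_{22}$, $E_{22}$, and $E_{11}+\kappa E_{12}$ for some $\kappa$. Their span contains $I$, a contradiction. So the gate $q$ exists, and (C$_{21}$) holds.

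**Step 6: the remaining schemes.** Keep one node from each of $V_*,V_s,V_0$, and use two slots with jointly independent gains. After rescaling at the terminals and at these three nodes,
$$M_{11}=R_*+R_s,\quad M_{21}=R_*,\quad M_{12}=R_*+\Theta R_s,\quad M_{22}=R_*+R_0.$$
Here $R_*,R_s,R_0$ are arbitrary $2\times2$ relay matrices. The matrix $\Theta$ is diagonal, and its entries are the values of $\gamma_s/\gamma_*$ in the two slots. By Lemma 5(c), these are distinct and different from $0$ and $1$. Thus $M_{11},M_{21},M_{22}$ can be chosen freely, and
$$M_{12}=\Theta M_{11}+(I-\Theta)M_{21}.$$
The vectors $r_1=(I-\Theta)\mathbf1$ and $r_2=\Theta\mathbf1$ are independent. Put $r_3=\Theta r_1=(I-\Theta)r_2\ne0$, and choose $r_4$ independent of $r_3$.

First choose $M_{11}\xi=r_1\xi_1$, $M_{21}\zeta=-r_2\zeta_1$ and $M_{22}=I$. Then $M_{12}=0$. Sink $t_1$ recovers $\xi_1$, and $t_2$ recovers $\zeta$. This realizes $(I+E_{22})/2$.

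Next choose $M_{11}\xi=r_1\xi_1$, $M_{21}\zeta=r_2\zeta_2$ and $M_{22}\zeta=r_4\zeta_1$. Then $M_{12}\xi=r_3(\xi_1+\xi_2)$. Send $\xi=(a,b-a)$ and $\zeta=(e,c)$. The sinks receive $r_1a+r_2c$ and $r_3b+r_4e$. This realizes $(I+J)/2$ in two slots, and Lemma 6(d) gives the last two points. ∎

## 6. Networks with one locked pair

**Proposition 8.** *Suppose each source reaches each sink, only $(2,2)$ is locked, and $I$ is not realizable. Then* (B$_{22}$) *holds, and both $(I+E_{11})/2$ and $(I+J+E_{11})/3$ are realizable.*

*Proof.* Let $p$ be the last $s_2$-gate and $q$ the first $t_2$-gate. Put $k=\tau_2-1$ and $l=\sigma_2+1$. The hypotheses give
$$\sigma_1<k<l<\tau_1.$$
Tune layer $k$ with variables $x$, and layer $l$ with variables $y$. Define
$$\lambda_i(x)=\sum_{u\to q}f_i(u)h_{uq}x_u,\qquad \mu_j(y)=\sum_{p\to v}h_{pv}g_j(v)y_v.$$
Since $q$ is a gate, $m_{i2}$ is $\lambda_i(x)$ times a form in $y$ that does not depend on $i$. Since $p$ is a gate, $m_{2j}$ is $\mu_j(y)$ times a form in $x$ that does not depend on $j$. Comparing the two expressions for $m_{22}$ gives a constant $\kappa\ne0$ with
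$$m_{22}=\kappa\lambda_2\mu_2,\qquad m_{12}=\kappa\lambda_1\mu_2,\qquad m_{21}=\kappa\lambda_2\mu_1.$$
By Lemma 5(b), $\lambda_1,\lambda_2$ are independent, and so are $\mu_1,\mu_2$.

On $\ker\lambda_1\times\ker\mu_1$, both $m_{12}$ and $m_{21}$ vanish, while $m_{22}$ is a nonzero polynomial. Since $I$ is not realizable,
$$m_{11}\text{ vanishes on }\ker\lambda_1\times\ker\mu_1.\tag{7}$$

**The schemes.** The form $m_{11}$ is bilinear, so (7) gives linear forms $\nu,\nu'$ with
$$m_{11}=\lambda_1(x)\nu(y)+\nu'(x)\mu_1(y).$$
The form $\nu'$ is not a multiple of $\lambda_1$. Otherwise $m_{11},m_{12}$ would be dependent as forms in $x$ at $y=\mathbf1$, contradicting $k>\sigma_1$. Similarly, $\nu$ is not a multiple of $\mu_1$.

Restrict $x$ to a plane spanned by a vector of $\ker\lambda_1$ with $\lambda_2\nu'\ne0$ and a vector outside $\ker\lambda_1$. On this plane, $\lambda_1,\lambda_2$ are coordinates, and $\nu'$ has a nonzero $\lambda_2$-coefficient. Restrict $y$ in the same way. Then
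$$m_{11}=\alpha m_{12}+\beta m_{21}+\delta\kappa\lambda_1\mu_1,\qquad\alpha\beta\ne0.$$

Use two slots with the same gains, and replace the coordinates $\lambda_i,\mu_j$ by $2\times2$ matrices $\Lambda_i,\Gamma_j$. Each tuned relay applies the corresponding linear combination of these matrices. In the end-to-end gains, $\lambda_i\mu_j$ becomes $\Gamma_j\Lambda_i$. The choice
$$\Lambda_1=E_{21},\quad\Lambda_2=I,\quad\Gamma_1=E_{22}/\kappa,\quad\Gamma_2=J/\kappa$$
produces (4). Lemma 6(c) gives both points.

**The graph condition.** The supports of $\lambda_1$ and $\mu_1$ are the nonempty sets
$$U=\{u:s_1\leadsto u\to q\},\qquad V=\{v:p\to v\leadsto t_1\}.$$

*(i) We cannot have both $p\in U$ and $q\in V$.* Otherwise $p\to q$, so $\lambda_2$ involves only $x_p$ and $\mu_2$ involves only $y_q$. By independence, there are $u\in U\setminus\{p\}$ and $v\in V\setminus\{q\}$. Set
$$f_1(p)x_p=-h_{uq},\quad f_1(u)x_u=h_{pq},\quad g_1(q)y_q=-h_{pv},\quad g_1(v)y_v=h_{pq},$$
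and set the other variables to zero. Then $\lambda_1=\mu_1=0$, but
$$m_{11}=h_{pq}(h_{pq}h_{uv}-h_{uq}h_{pv})\ne0,$$
where $h_{uv}=0$ if that edge is absent. This contradicts (7).

Call a route from $s_1$ to $t_1$ a *bypass* if it avoids both $p$ and $q$. By (1) and (i), either all the other routes from $s_1$ to $t_1$ contain $q$, or all of them contain $p$. Their total contribution to $m_{11}$ is accordingly divisible by $\lambda_1$ or by $\mu_1$. Hence the contribution of the bypasses,
$$B(x,y)=\sum_{u,v}B_{uv}x_uy_v,$$
also vanishes on $\ker\lambda_1\times\ker\mu_1$.

A bypass exists. Otherwise $q$ would be an $s_1$-gate or $p$ would be a $t_1$-gate, contradicting $\sigma_1<k$ or $l<\tau_1$.

*(ii) If a bypass crosses layers $k,l$ at $u_0,v_0$, then $U=\{u_0\}$ or $V=\{v_0\}$.* Otherwise choose $u\in U\setminus\{u_0\}$ and $v\in V\setminus\{v_0\}$. Let $\lambda^z,\mu^z$ denote the coefficients of $\lambda_1,\mu_1$ at a node $z$. Take
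$$x_{u_0}=\lambda^u,\quad x_u=-\lambda^{u_0},\quad y_{v_0}=\mu^v,\quad y_v=-\mu^{v_0},$$
with all other variables zero. These vectors lie in the two kernels, so
$$B_{u_0v_0}\lambda^u\mu^v-B_{u_0v}\lambda^u\mu^{v_0}-B_{uv_0}\lambda^{u_0}\mu^v+B_{uv}\lambda^{u_0}\mu^{v_0}=0.$$
This is a polynomial identity in the gains. By (i), $h_{uq}$ and $h_{pv}$ are different variables. Neither occurs in $B$, $\lambda^{u_0}$ or $\mu^{v_0}$. The coefficient of $h_{uq}h_{pv}$ on the left is therefore $B_{u_0v_0}f_1(u)g_1(v)\ne0$, a contradiction.

*(iii) Conclusion.* Suppose $V=\{v\}$, with $v$ on a bypass. A route to $t_1$ that is not a bypass contains $p$ or $q$. If it contained $q$ but not $p$, then (1) would give $q\in V$, whereas $v\ne q$. So it contains $p$, and hence $v$.

Since $l<\tau_1$, the node $v$ is not a $t_1$-gate. Some bypass therefore avoids $v$. By (ii), $U=\{u\}$ with $u$ on that bypass. If instead we start from the other alternative in (ii), the reversed argument gives the same conclusion: $U=\{u\}$ and $V=\{v\}$, with each node on a bypass.

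Every bypass meets $\{u,v\}$ by (ii), and every other route to $t_1$ contains $v$. So $\{u,v\}$ cuts the sources from $t_1$.

Finally, $s_2\not\leadsto u$. Otherwise we could go from $s_2$ to $u$ and continue along a bypass. Since $k\le\sigma_2$, this route would avoid the gate $p$. Thus (B$_{22}$) holds. ∎

## 7. Proof of Theorems 1 and 2

By Section 2, all the inequalities of Theorem 1 hold on $\mathcal D$. By Lemma 4, it remains to find, in each case, some of these inequalities that cut out a polytope with realizable vertices.

The vertices of $\mathcal Q$ are $0$, the four $E_{ij}$, $I$ and $J$. The point $E_{ij}$ is realizable whenever $s_i\leadsto t_j$.

### A disconnected pair

Suppose $s_2\not\leadsto t_1$. The two disjoint routes then join $s_1$ to $t_1$ and $s_2$ to $t_2$.

- If also $s_1\not\leadsto t_2$, plain forwarding realizes $I$, and the region is a square.
- If $(1,2)$ is locked, the constraints give $\Sigma\le1$, and time sharing suffices.
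- Otherwise Lemma 5(d) realizes $I$, so all vertices of $\mathcal Q\cap\{d_{21}=0\}$ are realizable.

The sum DoF is $2$, $1$ and $2$ respectively.

### All pairs connected

If an inequality excludes exactly one vertex of a polytope, each new vertex lies on an edge from that vertex to a vertex where the inequality is strict. Below we can ignore segments to $0$, because the only edges at $0$ are along the coordinate axes.

**No locked pair.** If both $I$ and $J$ are realizable, we get row 1. Otherwise, relabel the sinks so that $I$ is not realizable, and apply Proposition 7. The vertex $J$ is realizable.

In its first case, $\Sigma+d_{22}\le2$ excludes only $I$. The new vertices are among $(I+E_{11})/2$, $T_{12}$ and $T_{21}$. These are realizable by Proposition 7 and Lemma 6(a). This gives row 2.

In its second case, $\Sigma+d_{11}+d_{22}\le3$ excludes only $I$. The new vertices are among the five points listed in Proposition 7. This gives row 3.

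**The effect of the A-inequalities.** Consider the matrix units, $I$, $J$, the four points $T_{kl}$, and $(I+J)/3$. Among these, $\Sigma-d_{i'j'}\le1$ is strict only at $E_{i'j'}$. It excludes only $T_{ij}$ and the one of $I,J$ whose $(i,j)$ entry is zero. Imposing the A-inequalities one at a time therefore has the following effect.

- The vertex $J$ survives if neither $(1,1)$ nor $(2,2)$ is locked. If exactly one is locked, $J$ is replaced by $T_{ij}$, where $(i,j)$ is the other. If both are locked, $J$ is replaced by $(I+J)/3$.
- The same holds for $I$ and the pairs $(1,2),(2,1)$.

All the final replacement points are realizable by Lemma 6(a),(b).

**At least two locked pairs.** If $(i,j)$ and $(i',j')$ are both locked, then $\tau_1+\tau_2\le\sigma_1+\sigma_2+2$. This forces $(i,j')$ or $(i',j)$ to be locked as well. So whenever at least two pairs are locked, two of them share a terminal, and both $I$ and $J$ are replaced. All vertices are then realizable. Some $T_{ij}$ remains unless all four pairs are locked. This gives rows 6–8.

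**One locked pair.** Relabel it as $(2,2)$. After imposing its A-inequality, the vertices are $0$, the matrix units, $T_{11}$ and $I$.

If $I$ is realizable, the converse shows that (B$_{22}$) fails, and we get row 4. Otherwise Proposition 8 gives (B$_{22}$). Its inequality excludes only $I$. The new vertices are among
$$\frac{I+E_{11}}2,\qquad T_{12},\qquad T_{21},\qquad \frac13I+\frac23T_{11}=\frac{I+J+E_{11}}3.$$
All are realizable by Proposition 8 and Lemma 6(a). The last has the largest sum, $5/3$. This gives row 5 and completes the proof of Theorem 1.

### Computing the sum DoF

Two augmenting-path searches test for two disjoint routes. Four reachability searches find the gates and the locked pairs. If only $(2,2)$ is locked, the proof of Proposition 8 shows that (B$_{22}$) holds exactly when $U=\{u\}$, $V=\{v\}$, $s_2\not\leadsto u$, and $\{u,v\}$ cuts the sources from $t_1$. One more search tests this. The total time is linear.

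### All eight regions occur

Describe a two-hop network by listing its relays. Write $(S;T)$ for a relay that hears the sources indexed by $S$ and is heard by the sinks indexed by $T$. The following networks give the eight rows.

1. The relays $(12;12),(12;12)$. None of the conditions A, B, C holds.
2. The relays $(1;12),(12;1),(2;2)$. Condition (B$_{22}$) holds, with $u,v$ the first two relays.
3. The relays $(12;12),(1;12),(2;2)$. Condition (C$_{21}$) holds, with $w=w'$ the first relay, $u$ the second, and $v=t_2$.
4. Three hops with two nodes per layer, containing all edges except one out of $s_2$ and one into $t_2$.
5. The network of [1, Theorem 2], with the sinks exchanged. Its edges are $s_1\to u_1,u_2$; $s_2\to u_3$; $u_1\to v_1,v_2$; $u_2\to v_3$; $u_3\to v_1,v_3$; $v_1\to t_2$; and $v_2,v_3\to t_1$. Condition (B$_{22}$) holds with $(p,v,u,q)=(u_3,v_3,u_1,v_1)$.
6. The relays $(12;12),(12;1)$.
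7. The relays $(12;12),(2;2)$.
8. The fully connected one-hop network.

This completes the proof of Theorem 2. ∎

## References

1. C. Wang, T. Gou and S. A. Jafar, *Multiple unicast capacity of 2-source 2-sink networks*, arXiv:1104.0954 (2011).
2. I. Shomorony and A. S. Avestimehr, *Two-unicast wireless networks: characterizing the degrees of freedom*, IEEE Trans. Inf. Theory 59 (2013); arXiv:1102.2498.
3. S. A. Jafar and S. Shamai, *Degrees of freedom region of the MIMO X channel*, IEEE Trans. Inf. Theory 54 (2008).
4. V. R. Cadambe and S. A. Jafar, *Interference alignment and the degrees of freedom of wireless X networks*, IEEE Trans. Inf. Theory 55 (2009).
5. A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali and A. K. Khandani, *Real interference alignment: exploiting the potential of single antenna systems*, IEEE Trans. Inf. Theory 60 (2014).
6. T. Gou, S. A. Jafar, S.-W. Jeon and S.-Y. Chung, *Aligned interference neutralization and the degrees of freedom of the 2×2×2 interference channel*, arXiv:1012.2350.
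7. I. Shomorony and A. S. Avestimehr, *Degrees of freedom of two-hop wireless networks: "Everyone gets the entire cake"*, arXiv:1210.2143.
8. S.-W. Jeon, S.-Y. Chung and S. A. Jafar, *Degrees of freedom region of a class of multi-source Gaussian relay networks*, arXiv:1005.1715.
9. A. S. Avestimehr, S. N. Diggavi and D. N. C. Tse, *Wireless network information flow: a deterministic approach*, IEEE Trans. Inf. Theory 57 (2011).
10. D. Ornstein and B. Weiss, *Entropy and isomorphism theorems for actions of amenable groups*, J. Analyse Math. 48 (1987).
11. D. Kleinbock and G. A. Margulis, *Flows on homogeneous spaces and Diophantine approximation on manifolds*, Ann. of Math. 148 (1998).
12. D. Kleinbock, *Baker–Sprindžuk conjectures for complex analytic manifolds*, arXiv:math/0210369.
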